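# Lens spaces that bound Milnor fibers of hypersurface singularities

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all the contact lens spaces that arise as the boundary of the Milnor fiber of a holomorphic germ $(\mathbb C^3,0)\to(\mathbb C,0)$, with isolated singularity or not. Besides the known examples $L(p,p-1)$ and $L(2a,1)$, there is exactly one more family. It depends on two parameters and consists of virtually overtwisted structures. In particular $L(12,7)$ does not occur, while $L(20,11)$ does.

## Introduction

Let $f:(\mathbb C^3,0)\to(\mathbb C,0)$ be a non-constant holomorphic germ, let $X=f^{-1}(0)$, and let $F$ be the Milnor fiber of $f$. Since $F$ is a Stein domain, $\partial F$ carries a tight contact structure. If the singularity is isolated, $\partial F$ is its link. If not, $\partial F$ is still a smooth 3-manifold, but its contact structure can be virtually overtwisted. We answer the following question of Némethi and Szilárd [NS, 24.4.2]:

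> Which lens spaces arise as $\partial F$?

We orient $L(p,q)$, with $p>q\ge1$, as the boundary of the linear plumbing with weights $-a_1,\dots,-a_n$, where $p/q=[a_1,\dots,a_n]$ is the negative continued fraction with all $a_i\ge2$. The symbol $2^{[j]}$ denotes a string of $j$ twos.

The germ $xy+z^p$ gives $L(p,p-1)$. Michel, Pichon and Weber proved that $z^2+xy^a$ gives $L(2a,1)$ [MPW1], and that no other irreducible germ $z^m-g(x,y)$ with non-isolated singularity gives a lens space [MPW2]. The contact structures of these examples were studied by Caubel [Ca].

For arbitrary germs, the closest earlier work is by Fossati [Fo]. He showed that all the $a_i$ are even. In the virtually overtwisted case he also excluded expansions of length two, and expansions with all $a_i\geq4$ that are not palindromes of odd length. He left open the longer expansions containing a 2, and asked in particular about $12/7=[2,4,2]$. Since then, the minimal fillings of lens spaces have been classified [ER, CL], and Ghaed Sharaf and Süß [GS] have realized many of them as Milnor fibers of non-normal toric surfaces, which need not be hypersurfaces.

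**Theorem 1.** *Let $\xi$ be a tight contact structure on $L(p,q)$. Then $(L(p,q),\xi)$ is the boundary of the Milnor fiber of a germ $(\mathbb C^3,0)\to(\mathbb C,0)$ if and only if $c_1(\xi)=0$ and we are in one of the cases below:*

- *a) $p/q=[2,\dots,2]$;*
- *b) $p/q=[2a]$, with $a\ge2$;*
- *c) $p/q=[2^{[k-1]},2a,2^{[k-1]}]$, with $k\ge2$ and $a\ge3$.*

*These are realized respectively by $xy+z^p$, by $z^2+xy^a$ and by $(xz-y^k)^2+yz^{a-1}$.*

In case (c) we have $p=2k((a-1)k+1)$ and $q=p-2(a-1)k-1$. The first examples are $L(20,11)$ and $L(28,15)$. The theorem excludes $L(12,7)$, which corresponds to $k=a=2$.

Section 1 collects the results we use. Section 2 follows Fossati's idea of studying the monodromy as an isometry of a linear lattice, and reduces the problem to expansions $[2^{[k-1]},2a,2^{[k-1]}]$. Section 3 constructs the examples. Section 4 rules out $a=2$, $k\ge2$, where the lattice gives no obstruction.

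## 1. Background notions

Throughout Sections 1, 2 and 4 we assume $\partial F=L(p,q)$. Let $h$ be the monodromy acting on $H_2(F;\mathbb Z)$, and let $K=X\cap S^5$ be the link.

**Theorem 1.1** ([Fo, Chapter 4]; for the last filling statement see also [ER, CL]). *All the $a_i$ are even, and the contact structure on $\partial F$ is the only tight one with $c_1=0$. If the singularity is isolated, then $q=p-1$. In every case $F$ is diffeomorphic to the linear plumbing with weights $-a_1,\dots,-a_n$.*

**Theorem 1.2** ([AC]). *The monodromy of a singular germ has Lefschetz number zero. In our setting, $\operatorname{tr}h=-1$.*

Since $F$ is connected and $H_1(F)=0$, the Wang sequence gives $H_1(S^5\smallsetminus K)=\mathbb Z$. Hence $f$ is reduced and irreducible.

Assume from now on that the singular locus is a curve $\Sigma$. Let $\widetilde\Sigma$ be its preimage in the normalization $\widetilde X$. There is a decomposition $\partial F=V\cup M$, where $M$ is the part of $\partial F$ close to $\Sigma$, and $V$ is identified with the complement in $K$ of a neighborhood of $\Sigma$ [MP, NS].

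**Theorem 1.3** ([MP]). *If $f$ is reduced and irreducible, with non-isolated singularity, and $\partial F$ is a lens space, then $V$ is a solid torus, $\widetilde\Sigma$ is irreducible, and the link of $\widetilde X$ is a lens space, possibly $S^3$.*

Thus $\widetilde X=\mathbb C^2/\Gamma$, with $\Gamma$ finite cyclic and acting freely off the origin. The complement of the preimage of $\widetilde\Sigma$ in $\mathbb C^2$ has cyclic local fundamental group, so this preimage is a smooth curve. We choose coordinates $(u,v)$ that diagonalize the action and in which the curve is $\{v=0\}$.

Let $\Lambda\subset\mathbb Z^2$ be the lattice of exponents of invariant monomials. The torus $T=\partial V$ has $H^1(T)=\Lambda$. The meridian $\lambda$ of $V$ is the loop along which $u$ turns once and $v$ is constant.

For a function $\varphi$, we write $u^{I(\varphi)}v^{J(\varphi)}$ for its leading monomial: we take first the lowest power of $v$, and then the lowest power of $u$. So $I(\varphi)$ is the winding number of $\varphi$ along $\lambda$, and $I(\varphi)\ge0$ if $\varphi$ is holomorphic on $\widetilde X$. Let $s$ be a uniformizer of the normalization of $\Sigma$, and set
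$$N=I(s)>0 .$$

**Lemma 1.4.** *The cokernel of $h-1$ is isomorphic to $\mathbb Z/N$.*

*Proof.* The link $K$ is the union of $V$ and the mapping cylinder of the map from $T$ to the circle $\Sigma\cap S^5$. This map has degree $N$ on $\lambda$. By Mayer–Vietoris, $H_1(K)=\mathbb Z/N$ and $H_2(K)=0$. The Wang sequence and Alexander duality give $\operatorname{coker}(h-1)\cong H_2(S^5\smallsetminus K)\cong H^2(K)\cong\mathbb Z/N$. ∎

## 2. Restrictions from the monodromy

Identify $H_2(F)$ with $\mathcal L=\{x\in\mathbb Z^{n+1}:\sum x_i=0\}$, by sending the $j$-th sphere of the plumbing to $v_j=e_j-e_{j+1}$. The opposite of the intersection form is $Q=Q_0+Q_1$, where
$$Q_0\Big(\sum c_jv_j\Big)=\sum_{j=1}^{n+1}(c_j-c_{j-1})^2,\qquad Q_1\Big(\sum c_jv_j\Big)=\sum_{j=1}^n(a_j-2)c_j^2,$$
and $c_0=c_{n+1}=0$. Put $\theta_i=\sum_{j<i}(a_j-2)$, so that $Q_1(e_i-e_j)=|\theta_i-\theta_j|$.

The next lemma extends the result of Gerstein [Ge] used in [Fo]. The description of irreducible vectors in its proof is known, see [Gr, Section 3].

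**Lemma 2.1.** *Every isometry of $(\mathcal L,Q)$ is of the form $\pm\sigma$, where $\sigma$ is a permutation of the coordinates such that $|\theta_{\sigma(i)}-\theta_{\sigma(j)}|=|\theta_i-\theta_j|$ for all $i,j$.*

*Proof.* Call $x\ne0$ *irreducible* if it is not a sum $y+z$ of non-zero vectors with $y\cdot z\ge0$. We claim that the irreducible vectors are the $e_i-e_j$, that is, the vectors $\pm(v_i+\dots+v_{j-1})$.

Suppose that $x=\sum c_jv_j$ is not of this form. Up to sign, $\max c_j>0$. Let $y$ be the sum of the $v_j$ over a maximal interval on which this maximum is attained. In the bilinear form associated to the sums above, every term of $y\cdot(x-y)$ is non-negative. So $x$ is reducible.

Conversely, let $v_i+\dots+v_{j-1}=y+z$. Every term of $y\cdot z$ is a non-negative multiple of a product of two integers with sum $0$ or $\pm1$, so it is non-positive. If all the terms coming from $Q_0$ vanish, then $y=0$ or $z=0$. This proves the claim.

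An isometry therefore preserves the root system $A_n$, so it is of the form $\pm\sigma$. It then preserves $Q_0$, and hence also $Q_1$. ∎

**Proposition 2.2.** *If the singularity is not isolated, then $N=n+1$, and $p/q$ is either $[2^{[n]}]$ or $[2^{[k-1]},2a,2^{[k-1]}]$ with $k\ge1$ and $a\ge2$.*

*Proof.* Suppose first that $h=-\sigma$. By Theorem 1.2, $\sigma$ has exactly two fixed points. If $\sigma$ has $r$ cycles, then the kernel of $h-1$ on $\mathcal L/2\mathcal L$ has dimension at least $r-1$. By Lemma 1.4 this dimension is at most one. Hence $n+1=2$, and $h=-1$ coincides with the transposition.

We may therefore assume $h=\sigma$. By Lemma 1.4, $h$ has no fixed vector, so $\sigma$ is a single cycle and $N=|\det(h-1)|=n+1$. By Lemma 2.1, $\sigma$ induces a transitive isometry of the finite set $\{\theta_i\}\subset\mathbb R$. This set is thus a single point, or two points each attained by $k=(n+1)/2$ indices. In the first case all the $a_j$ are 2. In the second case $a_k$ is the only coefficient different from 2, and it is even by Theorem 1.1. ∎

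## 3. A new family of examples

**Proposition 3.1.** *Let $k,m\ge2$ and $f=(xz-y^k)^2+yz^m$. Then $\partial F=L(p,q)$ with $p/q=[2^{[k-1]},2m+2,2^{[k-1]}]$.*

*Proof.* The polynomial $f$ is weighted homogeneous for the positive weights $((m-2)k+1,\ m,\ 2k-1)$. Hence $\partial F$ is the link at infinity of the affine surface $S=\{f=1\}$. Setting $w=xz-y^k$, we have
$$S=\{\,yz^m=1-w^2,\quad xz=y^k+w\,\}\subset\mathbb C^4 .$$

We compactify $S$ as is usual for surfaces fibered in affine lines (compare [Fi]). Start from $\mathbb P^1\times\mathbb P^1$ with coordinates $(z,w)$. For each sign, blow up the point $(0,\pm1)$. Then blow up $m-1$ more times, each time at the intersection of the last exceptional curve with the proper transform of $\{w=\pm1\}$. This creates two chains $E_1^\pm,\dots,E_m^\pm$, and $y=(1-w^2)/z^m$ is an affine coordinate on $E_m^\pm$.

Now blow up the $k$ points $y^k=\mp1$ of $E^\pm_m$. The function $x=(y^k+w)/z$ is an affine coordinate on each new exceptional curve. So $S$ is the complement of the proper transforms of $\{z=\infty\}$, $\{w=\infty\}$, $\{z=0\}$ and all the $E_j^\pm$. Their self-intersections are $0$, $0$ and $-2$ for the first three, $-2$ for $E_j^\pm$ with $j<m$, and $-k-1$ for $E_m^\pm$.

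In the surgery diagram for the boundary of a neighborhood of this divisor, $\{z=\infty\}$ is a 0-framed meridian of $\{w=\infty\}$, so both can be erased. What remains is the chain $[k+1,2^{[2m-1]},k+1]$. The link at infinity is this lens space with the opposite orientation. By Riemenschneider's point rule, its chain is $[2^{[k-1]},2m+2,2^{[k-1]}]$. ∎

## 4. The case $a=2$

**Proposition 4.1.** *If $k\geq2$ and $p/q=[2^{[k-1]},4,2^{[k-1]}]$, then $L(p,q)$ is not the boundary of the Milnor fiber of any germ.*

Assume by contradiction that such a germ $f$ exists. Its singularity is not isolated, by Theorem 1.1. Proposition 2.2 and the determinant of the chain give
$$N=2k\ge4,\qquad p=(k+1)N .$$
We first use the fact that $\pi_1(\partial F)$ is cyclic to describe $f$ along $\Sigma$. We then show that this description is incompatible with $X$ lying in $\mathbb C^3$.

### Step 1: find a quasi-ordinary model along $\Sigma$

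In generic linear coordinates, parametrize $\Sigma$ by $(s^m,\phi_2(s),\phi_3(s))$. Make the substitution
$$(s,y,w)\longmapsto\big(s^m,\ \phi_2(s)+s^{j_1}y,\ \phi_3(s)+s^{j_2}w\big).$$
Then $(s,y,w)$ are coordinates near $\Sigma\smallsetminus\{0\}$, in which $\Sigma=\{y=w=0\}$.

Let $e_0\ge2$ be the multiplicity of $X$ along $\Sigma\smallsetminus\{0\}$. The expansion of $f$ in $y,w$ starts in degree $e_0$, and by genericity it contains $w^{e_0}$. For $j_1\gg j_2\gg0$, the coefficient of $w^{e_0}$ has smaller order in $s$ than all the others. Therefore
$$f=s^c\cdot\text{unit}\cdot P,$$
where $P\in(y,w)^{e_0}$ is a Weierstrass polynomial in $w$ of degree $e_0$. The volume form of $\mathbb C^3$ becomes $\Omega=\text{const}\cdot s^b\,ds\wedge dy\wedge dw$. After increasing $j_1$, the discriminant of $P$ is a monomial in $t=(s,y)$ times a unit. So $P$ is quasi-ordinary, and it is irreducible because $\widetilde\Sigma$ is.

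We recall the structure of a root $\zeta$ of such a polynomial [Li]. It is a fractional power series in $t$, with characteristic exponents $\kappa_1<\dots<\kappa_g$ in $\mathbb Q_{\ge0}^2$, ordered componentwise. The lattices $\Lambda_0=\mathbb Z^2$ and $\Lambda_i=\Lambda_{i-1}+\mathbb Z\kappa_i$ have indices $n_i=[\Lambda_i:\Lambda_{i-1}]\ge2$, with $n_1\cdots n_g=e_0$. If $\zeta_i$ is the sum of the terms of $\zeta$ with exponent in $\Lambda_i$, then $\zeta_g=\zeta$ and $\zeta-\zeta_{i-1}=t^{\kappa_i}\cdot\text{unit}$.

Replacing $w$ by $w-\zeta_0$, we assume $\zeta_0=0$. Write
$$\kappa_1=(r/n_1,\ \alpha/n_1),\qquad e=n_2\cdots n_g .$$
Since $P\in(y,w)^{e_0}$, we have $\alpha\ge n_1\geq 2$.

The lattice $\Lambda_g$ is $H^1(T)=\Lambda$, so $I$ is an integer-valued linear function on it. Put
$$Y=I(y),\qquad W=I(w)=I(\kappa_1),\qquad D_i=(b+1)N+Y+I(\kappa_i).$$

The residue of $\Omega/f$ on $X$ is, up to a constant, $s^b\,ds\wedge dy/f_w$. It has no zeros or poles off $\Sigma$, so its pullback to $\mathbb C^2$ is $du\wedge dv$ times a unit and a power of $v$. The leading term of $d\log s\wedge d\log y$ is a non-zero multiple of $du\wedge dv/uv$. Comparing the exponents of $u$, we get
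$$I(f_w)=(b+1)N+Y-1. \tag{1}$$

### Step 2: reduce to the first characteristic exponent

Let $G$ be the fundamental group of the complement of $X$ in $\{|s|=\varepsilon,\ |y|\le\delta,\ |w|\le\delta'\}$, where $\delta\ll\delta'\ll\varepsilon$. Let $s_*,f_*:G\to\mathbb Z$ be the winding numbers of $s$ and $f$.

This complement fibers over the circle $|s|=\varepsilon$, and the fiber is the complement of a plane curve germ. The branches of this curve are permuted transitively, since $\widetilde\Sigma$ is irreducible. So $(s_*,f_*)$ identifies $H_1(G)$ with $\mathbb Z^2$. The Milnor fibrations of the slices give $\ker f_*=\pi_1(M)$.

Let $T_i=\{w=\zeta_i,\ |s|=\varepsilon,\ |y|=\delta\}$. This is a torus with $H^1(T_i)=\Lambda_i$, and $T_g$ is isotopic to $T$. Let $B_i\cong\mathbb Z^3$ be the fundamental group of the boundary of a thin tube around $T_i$, with meridian $m_i$. Let $\lambda_g\in B_g$ be the lift of $\lambda$ with $f_*(\lambda_g)=0$. Then $\pi_1(\partial F)$ is the quotient of $\ker f_*$ by $\lambda_g$.

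Since $\lambda_g$ commutes with $m_g$ and $f_*(m_g)=1$, its normal closures in $G$ and in $\ker f_*$ agree. So $\pi=G/\langle\!\langle\lambda_g\rangle\!\rangle$ satisfies
$$1\to\mathbb Z/p\to\pi\xrightarrow{f_*}\mathbb Z\to1,\qquad H_1(\pi)=\mathbb Z/N\oplus\mathbb Z .$$
As $p\ne N$, the group $\pi$ is **virtually cyclic but not abelian**.

We now decompose $G$ as one does for an iterated torus knot. For $i\geq2$, consider a tube around $T_{i-1}$ with normal coordinate $w'=w-\zeta_{i-1}$. In it, $T_i$ is isotopic to $\{w'^{\,n_i}=t^{n_i\kappa_i}\}$. Let $G_i$ be the group of its complement in this tube. Let $G_1$ be the group of the complement of $\{w^{n_1}=s^ry^\alpha\}$ in $\{|s|=\varepsilon\}\times\mathbb C^2$. By van Kampen's theorem, $G=G^{(g)}$, where
$$G^{(1)}=G_1,\qquad G^{(i)}=G^{(i-1)}*_{B_{i-1}}G_i .$$

The torus $T_i$ acts on the $i$-th model by translating $t$ and multiplying the normal coordinate by $t^{\kappa_i}$. So $Z_i=H_1(T_i)\cong\mathbb Z^2$ is central in $G_i$, and $B_i=Z_i\oplus\mathbb Zm_i$. The orbit spaces are as follows.

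- For $i=1$ we get a disk with two cone points, given by the orbits $\{w=0\}$ and $\{y=0\}$. Hence $G_1/Z_1=\langle\sigma\rangle*\langle\rho\rangle=\mathbb Z/n_1*\mathbb Z/\alpha$, and $m_1$ maps to $\sigma\rho$.
- For $i\ge2$ we get an annulus with one cone point. The group $A_i\cong\mathbb Z^2$ of the orbit $\{w'=0\}$ contains $Z_i$ with index $n_i$, and $G_i=A_i*_{Z_i}B_i=A_i*_{Z_i}B_{i-1}$.

In particular, $B_i$ injects into $G^{(i)}$. Moreover $f_*(Z_i)\neq0$, because every factor of $P$ has positive winding number along an orbit on which $s$ is constant and $y$ turns positively.

If $\lambda_i\in B_i$ projects to $l_i\in H_1(T_i)$, its $m_i$-coefficient is
$$\nu_i=(\text{winding number of }w-\zeta_i\text{ along }\lambda_i)-\kappa_i(l_i).$$
Near $T_g$ we have $f\approx f_w\cdot(w-\zeta)$. So $f_*(\lambda_g)=0$ and (1) give
$$\nu_g=-I(f_w)-I(\kappa_g)=1-D_g. \tag{2}$$

The next lemma is an analogue of Gordon's description of surgery on cable knots [Go].

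**Lemma 4.2.** *For every $i$ there is a primitive element $\lambda_i\in B_i$ such that $\pi=G^{(i)}/\langle\!\langle\lambda_i\rangle\!\rangle$, $f_*(\lambda_i)=0$, and $l_i$ is the projection of $n_{i+1}\cdots n_g\lambda$. Moreover $f_*(B_i)=\mathbb Z$, and for $i\ge2$*
$$\nu_i=\pm1,\qquad \nu_{i-1}=\nu_i+n_i\cdots n_g\,I(\kappa_i-\kappa_{i-1}). \tag{3}$$

*Proof.* We use descending induction, starting from $\lambda_g$. Let $i\ge2$, and put $H=G_i/\langle\!\langle\lambda_i\rangle\!\rangle=A_i*_{Z_i}(B_i/\lambda_i)$.

Suppose $|\nu_i|\ge2$. Then $Z_i$ injects into $H$, and $H/Z_i=\mathbb Z/n_i*\mathbb Z/|\nu_i|$. A generator of $B_{i-1}/Z_i$ maps to the product of the two generators, which has infinite order. So $B_{i-1}$ injects into $H$, and $\pi=G^{(i-1)}*_{B_{i-1}}H$ contains $\mathbb Z^3$. This is impossible.

Suppose $\nu_i=0$, so that $\lambda_i\in Z_i$. From $G^{(i)}=G^{(i-1)}*_{Z_i}A_i$ we get
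$$\pi=\big(G^{(i-1)}/\langle\!\langle\lambda_i\rangle\!\rangle\big)*_{Z_i/\lambda_i}(A_i/\lambda_i).$$
The edge group is infinite cyclic, and it injects into both factors because $f_*$ is non-zero on it. It has index $n_i\geq2$ in the second factor. If it equals the first factor, then $\pi$ is abelian. Otherwise it has infinite index in $\pi$, and $\pi$ is not virtually cyclic. Both are impossible.

Hence $\nu_i=\pm1$. Then $H=A_i\cong\mathbb Z^2$, and $B_{i-1}\to H$ is onto. Let $\lambda_{i-1}$ generate its kernel. Then $\lambda_{i-1}$ is primitive, $\pi=G^{(i-1)}/\langle\!\langle\lambda_{i-1}\rangle\!\rangle$, and $f_*(B_{i-1})=\mathbb Z$.

To compute $\lambda_{i-1}$, write $H_1(G_i)=H_1(T_{i-1})\oplus\mathbb Z$, where the last coordinate is the winding number of $w'^{\,n_i}-t^{n_i\kappa_i}$. The group $B_{i-1}$ embeds as the subgroup on which this coordinate is divisible by $n_i$. On $\lambda_i$ the coordinate equals $\nu_i+n_i\kappa_i(l_i)$, which is prime to $n_i$. So we can take $\lambda_{i-1}=n_i\lambda_i$ in homology. Then $l_{i-1}$ is the projection of $n_il_i$, and $w'$ has winding number $\nu_i+n_i\kappa_i(l_i)$ along $\lambda_{i-1}$. This gives (3). ∎

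### Step 3: compute the numerical invariants

On $G_1$, the homomorphism $f_*$ is the winding number of $s^c(w^{n_1}-s^ry^\alpha)^e$. So $f_*(m_1)=e$, and $f_*(\lambda_1)=0$ reads
$$\nu_1=-(cN+en_1W). \tag{4}$$

**Lemma 4.3.** *We have $n_1=2$, $\nu_1=\pm2$ and $\alpha=k+1$, and $c$ is even.*

*Proof.* The quotient of $\pi$ by the central image of $Z_1$ is the triangle group
$$\Delta=\langle\sigma,\rho\mid\sigma^{n_1}=\rho^\alpha=(\sigma\rho)^{\nu_1}=1\rangle.$$
It is not cyclic, because $\pi$ is not abelian. The image $C$ of $\mathbb Z/p$ in $\Delta$ is a cyclic normal subgroup, with finite cyclic quotient $\mathbb Z/f_*(Z_1)$. So $\Delta$ is finite, and it is not $A_4$, $S_4$ or $A_5$. Therefore $\Delta$ is dihedral and $C$ has index two.

Since $f_*(B_1)=\mathbb Z$, the element $\sigma\rho$ is not in $C$, so it has order two. This gives $|\nu_1|=2$, and then $n_1=2$ because $n_1\le\alpha$. If $\alpha\ge3$ then $C=\langle\rho\rangle$. If $\alpha=2$, the same holds after possibly exchanging $\sigma$ and $\rho$.

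Next we compute $p$. Let $z_0$ generate $Z_1\cap\ker f_*$. The kernel of $f_*$ on $G_1$ is a central extension by $\langle z_0\rangle$ of $\langle\sigma\rho\sigma^{-1}\rangle*\langle\rho\rangle=\mathbb Z/\alpha*\mathbb Z/\alpha$. The element $\lambda_1^{\pm1}$ maps to the product of the two generators. So for some integers $\beta,\beta_1,\beta_2$,
$$\mathbb Z/p=\langle z_0,q_1,q_2\mid z_0\text{ central},\ q_1^\alpha=z_0^{\beta_1},\ q_2^\alpha=z_0^{\beta_2},\ q_1q_2=z_0^{\beta}\rangle ,$$
where the last relation is $\lambda_1=1$. It follows that
$$p=\alpha\,|\beta_1+\beta_2-\alpha\beta|=\alpha^2\,|s_*(\lambda_1)/s_*(z_0)| .$$

The image of $(s_*,f_*):Z_1\to\mathbb Z^2$ has index $2|s_*(z_0)|$, because $f_*(Z_1)=2\mathbb Z$. This is also the index in $\Lambda_1$ of the lattice spanned by $(1,0)$ and $2e\kappa_1$, which is $2e\alpha$. Since $s_*(\lambda_1)=eN$, we get $p=\alpha N$. Hence $\alpha=k+1\geq3$.

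Finally, $\rho\in C$, so $f_*$ is even on the orbit $\{y=0\}$. There $f_*$ is the winding number of $s^cw^{2e}$, and $s,w$ are coordinates on the orbit. So $c$ is even. ∎

**Lemma 4.4.** *One of the following holds:*

- *i) $g=1$, $Y\equiv2$ and $W\equiv1\pmod N$;*
- *ii) $g=2$, $n_2=3$, $I(\kappa_2-\kappa_1)=-1$, $D_1=1$, $cN+6W=2$, and $3Y\equiv2\pmod N$.*

*Proof.* Write $\nu_1=-2\eta$ with $\eta=\pm1$. Congruences are modulo $N=2k$. From (4) and the parity of $c$, from the definition of $D_1$, and from $2\kappa_1=(r,\alpha)$, we get
$$eW\equiv\eta,\qquad Y+W\equiv D_1,\qquad 2W\equiv\alpha Y .$$

Suppose $g=1$. Then (2) gives $D_1=1+2\eta$, so $W\equiv\eta$ and $Y\equiv1+\eta$. If $\eta=-1$, the third congruence gives $N\mid2$, which is false. This proves (i).

Suppose $g\ge2$. By (3), $e$ divides $\nu_1-\nu_2\in\{\pm1,\pm3\}$. So $e=3$, $g=2$, $\nu_2=\eta$ and $I(\kappa_2-\kappa_1)=-\eta$. By (2), $D_2=1-\eta$, and hence $D_1=1$. Now $3W\equiv\eta$, so $3\nmid N$, and $3Y\equiv3-\eta$. If $\eta=-1$, the third congruence gives $-2\equiv4\alpha\equiv4$. Then $N\mid6$, which is false. So $\eta=1$, which proves (ii). ∎

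### Step 4: exclude case (i)

Let $j=J(y)$, so that $J(w)=\alpha j/2$. The lattice $\Lambda=\Lambda_1$ is generated by the leading exponents of $s$, $y$ and $w$. By Lemma 4.4 it is therefore generated by $(2k,0)$, $(2,j)$ and $(1,\alpha j/2)$. Since $\alpha=k+1$, a basis of $\Lambda$ is given by $(1,\alpha j/2)$ and $(0,kj)$.

As $\alpha j/2<kj$, neither of the monomials
$$\varphi_1=uv^{\alpha j/2},\qquad\varphi_2=v^{kj}$$
is a product of two non-constant invariant monomials. So they are linearly independent modulo the square of the maximal ideal of $\widetilde X$.

Both monomials are divisible by $w$ near $\widetilde\Sigma\smallsetminus\{0\}$. Here $P=w^2-s^ry^\alpha\cdot\text{unit}$, so $w=P_w/2$ lies in the conductor. Therefore $\varphi_1$ and $\varphi_2$ are holomorphic on $X\smallsetminus\{0\}$. They are then holomorphic on $X$, because a hypersurface in $\mathbb C^3$ has depth two.

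Their extensions to $\mathbb C^3$ have independent differentials at the origin and vanish on $\Sigma$. So they generate the ideal of $\Sigma$ at all nearby points. Since $y$ vanishes on $\Sigma\smallsetminus\{0\}$, this forces $J(y)\ge\alpha j/2>j$, a contradiction.

### Step 5: construct functions with given initial form in case (ii)

Assume now that we are in case (ii). Give $s,y,w$ the weights $0,1,\alpha/2$. For $\varphi$ in $\mathcal O=\mathcal O_{\mathbb C^3,0}$, let $\operatorname{in}\varphi$ be its part of lowest weight.

Since $I(\kappa_2-\kappa_1)<0<N$, the vector $\kappa_2-\kappa_1$ is not a multiple of $(1,0)$. So its $y$-coordinate is positive. After rescaling $w$ by a unit of $\mathbb C\{s\}$, we then have
$$\operatorname{in}f=\text{unit}\cdot s^c(w^2-s^ry^\alpha)^3 .$$

Multiplying $y$ by a power of $s$ does not change $c$, $W$ or $D_1$, so we may assume $0\le Y<N$. (Negative powers of $s$ are now allowed in expansions.) Then $3Y=N+2$ or $3Y=2N+2$, and in particular $Y\geq2$. Put $d_l=\lfloor lY/N\rfloor$.

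**Lemma 4.5.** *If $\varphi\in\mathcal O$ has weight less than $\alpha$, then every monomial of $\operatorname{in}\varphi$ has $I\ge0$. In particular, the coefficient of $y^l$ in $\operatorname{in}\varphi$ has a pole of order at most $d_l$.*

*Proof.* The form $\operatorname{in}\varphi$ has degree at most one in $w$. So its monomials have distinct exponents in $\Lambda_1$, and they do not cancel on $X$. The minimum of $I$ on them is thus $I(\varphi)$, which is non-negative. ∎

The converse holds in low weight. The proof uses a vanishing theorem in the same way as Kawamata's proof that minimal log canonical centers are normal [Ka].

**Lemma 4.6.** *If $0\leq l<\alpha/2-1$ and $i\ge-d_l$, then there is $\varphi\in\mathcal O$ with $\operatorname{in}\varphi=s^iy^l$.*

*Proof.* Let $\mu:\widehat B\to B$ be a projective log resolution of $X$ over a small ball. Choose it so that it contains the divisor $E$ of the weighted blow-up of $\Sigma\smallsetminus\{0\}$ defined by our weights. Set
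$$\theta=\frac{l+1+\alpha/2}{3\alpha}\in\Big(\frac16,\frac13\Big),\qquad L=K_{\widehat B}-\lfloor\theta\mu^*X\rfloor .$$
The form $\omega=s^iy^l\,\Omega$ vanishes along $E$ to order $\theta\operatorname{ord}_E(f)-1$. It therefore defines a section of $(L+E)|_E$, holomorphic away from a curve.

We claim that this section is holomorphic everywhere. In local coordinates, the residue of $f^{-\theta}\omega$ along $E$ is the coefficient of the section, multiplied by non-positive powers of the equations of the other components of $\mu^*X$. So it is enough to show that this residue is square integrable.

With $\tau=w^2/(s^ry^\alpha)$, the map $(s,\tau)$ is generically finite on $E$. Up to a unit, the residue is
$$s^\beta\,\tau^{1/2}(\tau-1)^{-3\theta}\ \frac{ds}{s}\wedge\frac{d\tau}{\tau}.$$
Here $s^\beta$ equals $s^{i+b+1}y^{l+1}w\,(s^cw^6)^{-\theta}$ times a power of $\tau$. The integral converges at $\tau=0,1,\infty$ because $1/6<\theta<1/3$. Since $I(\tau)=0$, Lemma 4.4 gives
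$$N\beta=I(s^iy^l)+D_1-\theta(cN+6W)\ge1-2\theta>0 .$$
So the integral also converges at $s=0$, which proves the claim.

The local vanishing theorem says that $R^1\mu_*\mathcal O(L)=0$ (see [La, Theorem 9.4.1], and [Na] for the analytic setting). Hence our section extends to a section of $L+E$ over a neighborhood of $\mu^{-1}(0)$. As $L+E\le K_{\widehat B}$, the extension has the form $\varphi\,\Omega$ with $\varphi\in\mathcal O$. It has the same restriction to $E$ as $\omega$, which means that $\operatorname{in}\varphi=s^iy^l$. ∎

### Step 6: exclude case (ii)

Lemma 4.6 with $l=0$ gives $x\in\mathcal O$ that restricts to $s$ on $\Sigma$. So $\Sigma$ is smooth. Choose generators $y_1,z$ of its ideal, so that $(x,y_1,z)$ are coordinates on $\mathbb C^3$.

After a $\mathbb C\{x\}$-linear change of $y_1$ and $z$, we may assume that $z$ has weight greater than 1 and that $\operatorname{in}y_1=s^{i_0}y$. By Lemma 4.5, $i_0\ge0$. If $\alpha\ge5$, Lemma 4.6 with $l=1$ gives $i_0=0$.

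**Lemma 4.7.** *If $\varphi\in\mathcal O$ has weight at least $\alpha/2$, then the restriction of $\partial\varphi/\partial z$ to $\Sigma$ is divisible by $s^2$.*

*Proof.* Suppose that this restriction is $\text{unit}\cdot s^j$. Let $\gamma(s)$ be the coefficient of $w$ in $\varphi$. Computing $dx\wedge dy_1\wedge d\varphi$ along $\Sigma$ in both coordinate systems gives $s^{i_0}\gamma=\text{unit}\cdot s^{j+b}$. By Lemma 4.5 and $D_1=1$,
$$0\le I(\gamma w)=(j+b-i_0)N+W=(j-1-i_0)N+1-Y .$$
Since $Y\ge2$ and $i_0\geq 0$, we get $j\ge2$. ∎

Note that all the weights smaller than $\alpha/2$ are integers, and that the corresponding initial forms do not involve $w$. There are two cases.

**Case $3Y=N+2$.** Here $\alpha\in\{3,6,9,\dots\}$, and $d_l=\lfloor l/3\rfloor$ for $l<k$.

If $\alpha=3$, then $z$ has weight at least $\alpha/2$, contradicting Lemma 4.7. Otherwise $\operatorname{in}y_1=y$. Since $d_2=0$, we can subtract a $\mathbb C\{x\}$-multiple of $y_1^2$ from $z$ and assume that $z$ has weight at least 3. This contradicts Lemma 4.7 if $\alpha=6$.

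Let $\alpha\ge9$. The functions of weight at least 3 form the ideal $(z,y_1^3)$, and by Lemma 4.6 one of them has initial form $y^3/s$. So, after multiplying $z$ by a unit, $\operatorname{in}z=y^3/s$. Then $\varphi=xz-y_1^3$ has weight at least 4.

For $4\le l<\alpha/2$, Lemma 4.5 shows that every initial form of weight $l$ is a $\mathbb C\{s\}$-multiple of $\operatorname{in}(y_1^{\,l-3d_l}z^{d_l})$. These monomials lie in $(y_1,z)^2$. Subtracting multiples of them, we raise the weight of $\varphi$ to at least $\alpha/2$, while $\partial\varphi/\partial z$ still restricts to $s$ on $\Sigma$. This contradicts Lemma 4.7.

**Case $3Y=2N+2$.** Here $\alpha\in\{5,8,11,\dots\}$, $\operatorname{in}y_1=y$, and $d_l=\lfloor2l/3\rfloor$ for $l<k$.

If $\alpha=5$, then $d_2=1$ shows that $xz$ minus a suitable $\mathbb C\{x\}$-multiple of $y_1^2$ has weight at least $5/2$. This contradicts Lemma 4.7.

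Let $\alpha\ge8$. The functions of weight at least 2 form the ideal $(z,y_1^2)$. By Lemma 4.6 we may assume $\operatorname{in}z=y^2/s$. Then $\varphi=xz-y_1^2$ has weight at least 3. By Lemma 4.5, its part of weight 3 is $\gamma(s)\,y^3/s^2$ with $\gamma\in\mathbb C\{s\}$. We claim that $\gamma$ is a unit.

- If $\alpha=8$ and $\gamma(0)=0$, then $\varphi-(\gamma(x)/x)\,y_1z$ has weight at least 4, contradicting Lemma 4.7.
- If $\alpha\ge11$, then by Lemma 4.6 some function has initial form $y^3/s^2$. The functions of weight at least 3 form the ideal $(\varphi,y_1z,z^2)$, because the quotient by this ideal is generated over $\mathbb C\{x\}$ by $1,y_1,z$, which have weights $0,1,2$. So $\gamma(0)\neq0$.

Now define
$$\varphi_2=x\varphi-\gamma(x)\,y_1z,\qquad\varphi_3=y_1\varphi-\gamma(x)\,z^2 .$$
The leading terms cancel, so $\varphi_2$ has weight at least 4 and $\varphi_3$ has weight at least 5. These functions satisfy
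$$y_1\varphi_2-x\varphi_3=\gamma(x)\,z\,\varphi .$$
Compare the coefficients of $y^5$. On the right we find $\gamma(s)^2/s^3$, which has a pole of order 3. On the left, Lemma 4.5 bounds the order of the pole by $\max(d_4,\ d_5-1)=2$. This contradiction completes the proof of Proposition 4.1. ∎

## 5. Proof of Theorem 1

Suppose that $(L(p,q),\xi)$ bounds a Milnor fiber. Then $c_1(\xi)=0$ by Theorem 1.1. By Theorem 1.1 and Proposition 2.2, $p/q$ is either $[2,\dots,2]$ or $[2^{[k-1]},2a,2^{[k-1]}]$ with $k\ge1$ and $a\geq2$. Proposition 4.1 excludes $a=2$ when $k\ge2$. So we are in case (a), (b) or (c).

Conversely, the lens spaces in (a) are the links of $xy+z^p$. Those in (b) are realized by [MPW1], and those in (c) by Proposition 3.1 with $m=a-1$. By Theorem 1.1, the contact structure obtained in each case is the only tight one with $c_1=0$. ∎

## Final remark

Theorem 1 classifies the contact manifolds $\partial F$, but not the germs that produce them. Case (a) also arises from non-isolated singularities. For instance, let $f$ be the equation of a rational plane quintic with a single cusp of type $(2,13)$, see [FLMN]. (Homogeneous germs are studied in detail in [NS].) Then $\partial F$ is a connected five-fold cover of the 25-surgery on the torus knot $T(2,13)$, which is a lens space [Mo]. So $\partial F$ is a lens space of order 5, and by Theorem 1 it is $L(5,4)$.

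**Question.** In cases (b) and (c), does $\partial F$ determine the germ $f$ up to topological equivalence?
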